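\documentclass[12pt]{amsart}
\usepackage{amsmath,amsthm,amssymb}

\newtheorem*{theorema}{Theorem A}
\newtheorem*{theoremb}{Theorem B}
\newtheorem*{theoremc}{Theorem C}
\newtheorem*{theoremd}{Theorem D}
\newtheorem{cor}{Corollary}
\newtheorem{prop}{Proposition}[section]
\newtheorem{lemma}[prop]{Lemma}
\numberwithin{equation}{section}

\newcommand{\N}{\mathbb N}
\newcommand{\M}{\mathcal M}
\newcommand{\G}{\mathcal G}
\newcommand{\Q}{\mathcal Q}
\newcommand{\var}{\operatorname{var}}
\newcommand{\dd}{\,{\rm d}}

\begin{document}

\title[A criterion for the level-2 LDP]
{A necessary and sufficient condition for the level-2 large deviation principle on countable Markov shifts}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine when the weighted periodic points of a transitive countable Markov shift satisfy the level-2 Large Deviation Principle. For a continuous potential with at least one finite variation, the principle holds with some rate function, good or not, if and only if the sequence is exponentially tight, and if and only if a summability condition holds. No Gibbs state or inducing scheme is needed, and the rate function is explicit. For periodic points in a cylinder and uniformly continuous potentials with finite pressure and finite second variation, we prove that the principle always holds on the space of sub-probability measures, where lost mass is charged according to the pressure at infinity. An example shows that continuity of the potential alone is not enough.
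\end{abstract}
\maketitle

\section{Introduction}

Periodic orbits of a hyperbolic system, weighted by a potential, accumulate on equilibrium states, and large deviation theory measures how rare any other behavior is. For finite Markov shifts this picture is classical \cite{Kif90,Kif94}. Over a countable alphabet, a long orbit can spend a definite fraction of its time among large symbols. This paper determines when this phenomenon destroys the large deviation principle, and what remains when it does.

Let $\{\tilde\mu_n\}$ be Borel probability measures on a metrizable space $\mathcal X$. They satisfy the {\it Large Deviation Principle} (LDP) with a lower semicontinuous {\it rate function} $I\colon\mathcal X\to[0,\infty]$ if
\[\liminf_{n\to\infty}\frac1n\log\tilde\mu_n(\G)\geq-\inf_{\G}I
\quad\text{and}\quad
\limsup_{n\to\infty}\frac1n\log\tilde\mu_n(\mathcal C)\leq-\inf_{\mathcal C}I\]
for all open $\G$ and all closed $\mathcal C$. The {\it weak} LDP requires the second bound for compact sets only. The rate function is {\it good} if the sets $\{I\leq L\}$, $L<\infty$, are compact. The sequence is {\it exponentially tight} if for each $L$ some compact set $\mathcal K$ satisfies $\tilde\mu_n(\mathcal X\setminus\mathcal K)\leq e^{-Ln}$ for all large $n$. The term {\it level-2} means that $\mathcal X$ is a space of measures and $\tilde\mu_n$ is a distribution of empirical measures.

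For countable Markov shifts, Takahasi proved level-2 LDPs in the presence of a Gibbs state \cite{Tak19}. In \cite{Tak23}, our starting point, he treated the full shift without Gibbs states. There he assumed an inducing scheme whose induced potentials are locally H\"older continuous, one of them having zero pressure. Recently Iommi, Riquelme and Velozo \cite{IRV26} proved the upper bound on a compactification, for every mixing shift and every potential with summable variations and finite pressure. Iommi, Jordan and Velozo \cite{IJV26} obtained level-1 principles for suspension flows. These two works rest on the theory of escape of mass and pressure at infinity \cite{IV21,ITV22,RS22,Vel24}.

There is a parallel theory for Markov chains. On a countable state space the weak LDP always holds (see \cite{Dau25} and the references there), while the LDP may fail \cite{BJV91,BD96}. A Lyapunov condition of Donsker and Varadhan \cite{DV} is sufficient for the LDP. Wu \cite{Wu01} characterized uniform LDPs with good rate function by hyper-exponential recurrence.

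Our approach is to prove the LDP first in a compact cube that contains all measures, using convex duality as in \cite{Kif90,IRV26}. We then compute the rate function on the whole cube. The computation shows that if mass can escape at finite cost, then some closed set of periodic measures violates the upper bound. Thus exponential tightness turns out to be necessary, even if the rate function is not required to be good.

\subsection{Statements of results}
Let $A$ be an irreducible zero-one matrix indexed by $\N=\{1,2,\ldots\}$, of period $d$. The left shift $\sigma$ acts on
\[X=\{x\in\N^\N\colon A_{x_ix_{i+1}}=1\text{ for all }i\geq1\}.\]
Let $W$ be the set of non-empty admissible words and $[w]$ the cylinder of $w\in W$. For a potential $\phi\colon X\to\mathbb R$ put
\[\var_k\phi=\sup\{|\phi(x)-\phi(y)|\colon x_i=y_i\text{ for }1\leq i\leq k\}.\]
We call $\phi$ {\it tame} if it is continuous and $\var_k\phi<\infty$ for some $k$. We call it {\it regular} if $\var_2\phi<\infty$ and $\var_k\phi\to0$. All uniformly continuous functions and all bounded continuous functions are tame. Potentials with summable variations are regular, and so are the {\it acceptable} potentials of \cite{Tak23}, namely the uniformly continuous ones with $\var_1\phi<\infty$.

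Let $\M(X)$ be the space of Borel probability measures on $X$ with the weak* topology, and $\M(X,\sigma)$ the subspace of invariant ones. Write
\[E_n=\{x\colon\sigma^nx=x\},\qquad S_n\phi=\sum_{i=0}^{n-1}\phi\circ\sigma^i,\qquad V_n(x)=\frac1n\sum_{i=0}^{n-1}\delta_{\sigma^ix}.\]
Let $Y$ be a non-empty union of cylinders of a common length, and set
\begin{equation}\label{mun}
Z_n(\phi,Y)=\sum_{x\in E_n\cap Y}e^{S_n\phi(x)},\qquad
\tilde\mu_n=\frac1{Z_n(\phi,Y)}\sum_{x\in E_n\cap Y}e^{S_n\phi(x)}\delta_{V_n(x)}.
\end{equation}
In all asymptotic statements about these quantities, $n$ runs through $d\N$. The choice $Y=X$ gives the measures of \cite{Tak23}, and $Y=[a]$ gives those of \cite{IRV26}. A function $u$ on $\N$ is also regarded as the potential $x\mapsto u(x_1)$. Our main result is the following.

\begin{theorema}[criterion for the level-2 LDP]
Let $\phi$ be tame, with $Z_n(\phi,Y)<\infty$ for all large $n$. The following are equivalent.
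\begin{itemize}
\item[(a)] $\{\tilde\mu_n\}$ satisfies the LDP on $\M(X)$ with some rate function.
\item[(b)] $\{\tilde\mu_n\}$ is exponentially tight in $\M(X)$.
\item[(c)] There is $u\colon\N\to[0,\infty)$ with $u(p)\to\infty$ as $p\to\infty$ and
\[\limsup_{n\to\infty}\frac1n\log Z_n(\phi+u,Y)<\infty.\]
\end{itemize}
If they hold, then $(1/n)\log Z_n(\phi,Y)\to P(\phi)<\infty$, and the rate function is good and equals $I_\phi$. Here $P(\phi)$ and $I_\phi$ are defined below.
\end{theorema}

Condition (c) is a periodic-orbit counterpart of the Donsker--Varadhan condition. To define the rate function, let $\M_c$ be the set of compactly supported measures in $\M(X,\sigma)$; these are the ones carried by finitely many symbols. With $h$ denoting entropy, put
\[F_\phi(\mu)=h(\mu)+\int\phi\dd\mu\quad(\mu\in\M_c),\qquad P(\phi)=\sup_{\M_c}F_\phi.\]
For regular $\phi$ this is the Gurevich pressure \cite{Sar99}; see \eqref{gur}. We identify a sub-probability measure $\nu$ on $X$ with the point $(\nu[w])_{w\in W}$ of the compact cube $\Q=[0,1]^W$. The induced topology is the {\it cylinder topology} of \cite{IV21}. On $\M(X)$ it is the weak* topology, since cylinders are clopen and every open set is a countable disjoint union of cylinders. If $P(\phi)<\infty$, we define on $\Q$
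\begin{equation}\label{rate}
\Psi_\phi(\nu)=\inf_{\G\ni\nu}\ \sup_{\G\cap\M_c}F_\phi,\qquad I_\phi=P(\phi)-\Psi_\phi,
\end{equation}
where $\G$ runs over open subsets of $\Q$ and $\sup\emptyset=-\infty$. The number $P_\infty(\phi)=\Psi_\phi(0)$ is the {\it pressure at infinity}.

\begin{theoremb}[the rate function]
Let $\phi$ be tame with $P(\phi)<\infty$. Then $I_\phi=\infty$ on $\M(X)\setminus\M(X,\sigma)$. If $\mu\in\M(X,\sigma)$ and $\int\phi\dd\mu$ is defined in $[-\infty,\infty]$, then
\[I_\phi(\mu)=P(\phi)-h(\mu)-\int\phi\dd\mu,\]
unless both $h(\mu)=\infty$ and $\int\phi\dd\mu=-\infty$. For every $\mu\in\M(X,\sigma)$, $I_\phi(\mu)$ is given by the relative entropy formula \eqref{explicit}.
\end{theoremb}

In \cite{Tak23} the rate function is the lower semicontinuous regularization of $P(\phi)-h(\mu)-\int\phi\dd\mu$, taken to be $\infty$ where $\int\phi\dd\mu=-\infty$. By Theorem~B it equals $I_\phi$, and the regularization has an effect only at measures of infinite entropy. In the same way, $P_\infty(\phi)$ agrees with the pressure at infinity of \cite{Vel24}. For measures with $\int\phi\dd\mu>-\infty$, the displayed formula is proved in \cite{IRV26} when $\phi$ has summable variations, $\sup\phi<\infty$, and $P(t\phi)<\infty$ for some $t<1$.

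When the conditions of Theorem~A fail, the LDP can be recovered by allowing loss of mass. Let $\M_{\leq1}(X,\sigma)\subset\Q$ be the space of invariant sub-probability measures.

\begin{theoremc}[the level-2 LDP with escape of mass]
Let $\phi$ be regular with $P(\phi)<\infty$, and let $Y$ be a cylinder. Then $\{\tilde\mu_n\}$ satisfies the LDP on $\M_{\leq1}(X,\sigma)$ with the good rate function $I_\phi$. For $\mu\in\M(X,\sigma)$ and $0\leq\lambda\leq1$,
\begin{equation}\label{affine}
I_\phi(\lambda\mu)=\lambda I_\phi(\mu)+(1-\lambda)\bigl(P(\phi)-P_\infty(\phi)\bigr),
\end{equation}
where $0\cdot\infty=0$. The LDP holds on $\M(X)$ if and only if $P_\infty(\phi)=-\infty$.
\end{theoremc}

This adds the lower bound to the upper bound of \cite[Theorem~1.1]{IRV26}, under weaker hypotheses. Formula \eqref{affine} extends Velozo's sharp semicontinuity inequality \cite[Theorem~1.3]{Vel24}. That inequality concerns sequences $\mu_j$ with $\liminf\int\phi\dd\mu_j>-\infty$, or potentials with $P(t\phi)<\infty$ for some $t<1$. We need neither assumption.

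It is natural to ask whether Theorem~A holds for all continuous potentials. It does not.

\begin{theoremd}
On $X=Y=\N^\N$ there is a continuous potential $\phi$, bounded on each cylinder and with $\sum_p\sup_{[p]}e^\phi<\infty$, such that $\{\tilde\mu_n\}$ is exponentially tight but does not satisfy the LDP.
\end{theoremd}

\subsection{Applications}
Condition (c) is easy to test.

\begin{cor}\label{cor1}
Let $\phi$ be tame.
\begin{itemize}
\item[(a)] If $\sum_p\sup_{[p]}e^\phi<\infty$, then for every $Y$ the sequence $\{\tilde\mu_n\}$ is exponentially tight and satisfies the LDP on $\M(X)$ with the good rate function $I_\phi$. If $I_\phi$ has a unique zero $\mu$, then $\tilde\mu_n\to\delta_\mu$ weak*.
\item[(b)] If $\inf\phi>-\infty$, then the LDP on $\M(X)$ fails for every $Y$ for which $\tilde\mu_n$ is defined for all large $n$.
\end{itemize}
\end{cor}

On the full shift, an acceptable potential of finite pressure satisfies the hypothesis of (a). Indeed, $\sum_{w\in\N^n}\sup_{[w]}e^{S_n\phi}\geq(\sum_p\inf_{[p]}e^\phi)^n$ and $\var_1\phi<\infty$. Hence Theorems~A and B of \cite{Tak23} hold with the inducing hypothesis deleted.

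Consider next the R\'enyi map $T(\xi)=1/(1-\xi)\bmod1$ of $[0,1)$. For each $\beta>1/2$ the potential $-\beta\log|T'|$ has a unique equilibrium state $\mu_\beta$, and $\mu_\beta=\delta_0$ for $\beta\geq1$; see \cite{Iom10} and \cite[Section~1.2]{Tak23}. The following statement was proved for $\beta\leq1$ in \cite[Theorem~C]{Tak23}. We obtain it on the whole range where the pressure is finite.

\begin{cor}\label{cor2}
Let $\beta>1/2$. The probability measures on $\M([0,1))$ proportional to $\sum_{T^n\xi=\xi}|(T^n)'(\xi)|^{-\beta}\delta_{V_n(\xi)}$ satisfy the LDP with a good rate function whose only zero is $\mu_\beta$. They converge weak* to $\delta_{\mu_\beta}$.
\end{cor}

\subsection{Structure of the paper}
Section~2 shows that $\Psi_\phi$ is the local growth rate of weighted periodic points, and computes it. Section~3 proves the theorems and corollaries.

\section{Local growth rates}
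After fixing notation in Section~\ref{conv}, we estimate sums over periodic points in Section~\ref{local}. In Section~\ref{norm} we normalize potentials of finite range. We use this normalization to evaluate $\Psi_\phi$ off $\M(X)$ in Section~\ref{escape}, and on $\M(X)$ in Section~\ref{relent}.

\subsection{Notation and recoding}\label{conv}
Put $K_N=\{x\in X\colon x_1\leq N\}$. For $\G\subset\Q$, let $Z_n(\phi,Y;\G)$ be the part of the sum $Z_n(\phi,Y)$ over the points with $V_n(x)\in\G$. If $x\in E_n$, then $V_n(x)$ belongs to $\M_c$ and has zero entropy.

Let $\mathcal F$ be the space of finite formal sums $f=\sum c_w1_{[w]}$. We regard them as functions on $X$, and also as the continuous linear functionals $\nu(f)=\sum c_w\nu[w]$ on $\mathbb R^W$. If $\psi$ is bounded and continuous, then \eqref{rate} gives $\Psi_\phi-\|\psi\|_\infty\leq\Psi_{\phi+\psi}\leq\Psi_\phi+\|\psi\|_\infty$. It also gives, for $\nu\in\Q$, $f\in\mathcal F$ and $\mu\in\M(X)$,
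\begin{equation}\label{shift}
\Psi_{\phi+f}(\nu)=\Psi_\phi(\nu)+\nu(f),\qquad
\Psi_{\phi+\psi}(\mu)=\Psi_\phi(\mu)+\int\psi\dd\mu.
\end{equation}
Adding $v-v\circ\sigma$ with $v$ continuous does not change $F_\phi$, and so does not change $\Psi_\phi$.

A function has {\it range $k$} if $\var_k$ vanishes on it, and it is {\it Markov} if it has range $2$. By freezing its value on each cylinder of length $k$, we can write a tame potential as a potential of finite range plus a bounded continuous function. In the same way, a regular potential is a uniform limit of regular potentials of finite range.

The {\it $k$-block recoding} $x\mapsto(x_i\cdots x_{i+k-1})_{i\geq1}$ conjugates $X$ to a transitive countable Markov shift of period $d$. It preserves $\M_c$, $P$ and the weak* topology, and it turns functions of range $k+1$ into Markov functions.

\subsection{Periodic points near a given measure}\label{local}
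The first two lemmas are standard in substance; compare \cite{Sar99,Tak19}.

\begin{lemma}\label{up}
If $\phi$ is regular, then for all $a,n\in\N$,
\[\log Z_n(\phi,[a])\leq nP(\phi)+D_n,\quad\text{where }D_n=\sum_{j=2}^{n+1}\var_j\phi=o(n).\]
\end{lemma}
\begin{proof}
Let $B\subset E_n\cap[a]$ be finite and non-empty. Put $Z=\sum_{x\in B}e^{S_n\phi(x)}$ and $p_x=e^{S_n\phi(x)}/Z$. Concatenate the words $x_1\cdots x_n$, $x\in B$, independently with probabilities $p_x$, and average the resulting measure over $\sigma^0,\ldots,\sigma^{n-1}$. This gives $\mu\in\M_c$ with $nh(\mu)=-\sum p_x\log p_x$. A concatenation that starts with the word of $x$ agrees with $x$ in $n+1$ coordinates. Hence $n\int\phi\dd\mu\geq\sum p_xS_n\phi(x)-D_n$, and $nP(\phi)\geq\log Z-D_n$.
\end{proof}

\begin{lemma}\label{low}
If $\phi$ is continuous, $w\in W$ and $\G\subset\Q$ is open, then
\[\liminf_{n\to\infty}\frac1n\log Z_n(\phi,[w];\G)\geq\sup_{\G\cap\M_c}F_\phi.\]
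\end{lemma}
\begin{proof}
Let $\mu\in\G\cap\M_c$. Choose a finite set $S\subset\N$ such that $X'=X\cap S^\N$ is transitive of period $d$, carries $\mu$ and meets $[w]$. Mix $\mu$ with a small multiple of a fully supported invariant measure on $X'$, and take a Markov approximation of high order. This gives ergodic measures on $X'$, arbitrarily close to $\mu$, whose entropy is at least $h(\mu)$ minus an arbitrarily small amount. Since $X'$ is compact, we may therefore assume that $\mu$ is ergodic.

Fix the bounded Lipschitz metric on $\M(X')$ and $\varepsilon>0$. By the theorems of Birkhoff and Shannon--McMillan--Breiman, for large $m$ there are at least $e^{m(h(\mu)-\varepsilon)}$ words $v$ of length $m$ such that $V_m(y)$ is $\varepsilon$-close to $\mu$ for some $y\in[v]\cap X'$. Join $w$ to $v$, and $v$ back to $w_1$, by paths in $S$ of bounded length. The closed path so obtained has length in $d\N$, and $w_1$ lies on loops in $S$ of every large length in $d\N$. So there is a constant $r$ such that, whenever $n=m+r\in d\N$, each $v$ is a subword of $x_1\cdots x_n$ for some $x\in E_n\cap[w]\cap X'$.

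Each such $x$ arises from at most $r+1$ words $v$, and for large $n$ the measure $V_n(x)$ is $2\varepsilon$-close to $\mu$. Since $S_n\phi(x)=n\int\phi\dd V_n(x)$, letting $n\to\infty$ and then $\varepsilon\to0$ gives the lower bound $F_\phi(\mu)$.
\end{proof}

For regular $\phi$ and $w\in W$, the two lemmas give
\begin{equation}\label{gur}
\lim_{n\to\infty}\frac1n\log Z_n(\phi,[w])=P(\phi)\in(-\infty,\infty].
\end{equation}

\begin{lemma}\label{dual}
If $\phi$ is continuous and $P(\phi)<\infty$, then $\Psi_\phi$ is concave and upper semicontinuous, and
\[\Psi_\phi(\nu)=\inf_{f\in\mathcal F}\bigl(P(\phi+f)-\nu(f)\bigr)\quad\text{for all }\nu\in\Q.\]
\end{lemma}
\begin{proof}
The function $F_\phi$ is affine and bounded above on the convex set $\M_c$. Its upper semicontinuous envelope $\Psi_\phi$, extended by $-\infty$ to $\mathbb R^W$, is therefore concave. By \eqref{shift}, $\sup_\nu(\Psi_\phi(\nu)+\nu(f))=P(\phi+f)$. The formula is now Fenchel--Moreau duality \cite[Lemma~4.5.8]{DZ}.
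\end{proof}

\begin{lemma}\label{locup}
Let $\phi$ be regular with $P(\phi)<\infty$. Let $\nu\in\Q$ and $c>\Psi_\phi(\nu)$. There is an open set $\G\ni\nu$ such that
\[\limsup_{n\to\infty}\frac1n\log Z_n(\phi,[w];\G)\leq c\quad\text{for all }w\in W.\]
\end{lemma}
\begin{proof}
Choose $f\in\mathcal F$ with $P(\phi+f)-\nu(f)<c$, and let $\G=\{\nu'\colon\nu'(f)>P(\phi+f)-c\}$. Then
\[Z_n(\phi,[w];\G)\leq e^{n(c-P(\phi+f))}Z_n(\phi+f,[w]).\]
Apply \eqref{gur} to the regular potential $\phi+f$.
\end{proof}

\subsection{Normalization}\label{norm}
A {\it kernel} is a function $g\colon X\to[0,1]$ of finite range such that $\sum_{y\in\sigma^{-1}x}g(y)\leq1$ for all $x\in X$. Part (b) below is the classical construction of a subinvariant vector \cite{VJ67}.

\begin{lemma}\label{kernel}
{\rm(a)} If $g$ is a positive kernel, then $P(\log g)\leq0$.

{\rm(b)} If $\phi$ has range $k+1\geq2$ and $P(\phi)<\infty$, there is $v$ of range $k$ such that $\exp(\phi-P(\phi)+v-v\circ\sigma)$ is a kernel.
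\end{lemma}
\begin{proof}
By recoding we may assume that $g$ and $\phi$ are Markov. In (a), the matrix $(g(a,b))$ has column sums at most $1$. So $Z_n(\log g,[a])\leq1$, and \eqref{gur} applies.

For (b), let $M(a,b)$ be the value of $e^{\phi-P(\phi)}$ on $[ab]$, and put $M(a,b)=0$ if $A_{ab}=0$. Lemma~\ref{up} gives $M^n(1,1)\leq1$. Let $\rho(z)$ be the generating function of the $M$-weights of first return loops at $1$. The series $\sum_{j\geq0}\rho(z)^j=\sum_{n\geq0}M^n(1,1)z^n$ converges for $0<z<1$, so $\rho(1)\leq1$.

Put $U(1)=1$. For $b\neq1$, let $U(b)$ be the total weight of the paths from $1$ to $b$ that do not revisit $1$. Then $\sum_aU(a)M(a,b)\leq U(b)$ for all $b$, and irreducibility gives $0<U<\infty$. Take $v(x)=\log U(x_1)$.
\end{proof}

\subsection{Escape of mass}\label{escape}
Let $\chi_{a,N}$ be the indicator function of
\[\{x\colon x_1=a,\ x_2>N\}\cup\{x\colon x_1>N,\ x_2=a\}.\]
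The next lemma is the main technical estimate.

\begin{lemma}\label{exc}
Let $\phi$ be Markov with $P(\phi)<\infty$. Then $P(\phi+\psi_N)\to P(\phi)$ as $N\to\infty$ in each of the following cases:
\begin{itemize}
\item[(a)] $\psi_N=t\chi_{a,N}$, where $t>0$ and $a\in\N$;
\item[(b)] $\psi_N=s1_{X\setminus K_N}$, where $0<s<P(\phi)-P_\infty(\phi)$.
\end{itemize}
\end{lemma}
\begin{proof}
By Lemma~\ref{kernel} we may assume that $\phi=\log g$ for a Markov kernel $g$, and that $P(\phi)=0$. Let $B\subset\N$ be finite. An {\it excursion} is an admissible word $\omega=\omega_0\cdots\omega_\ell$, $\ell\geq1$, whose first and last symbols, and no others, lie in $B$. Put
\[g(\omega)=\prod_{i<\ell}g(\omega_i,\omega_{i+1}),\qquad\psi_N(\omega)=\sum_{i<\ell}\psi_N(\omega_i,\omega_{i+1}).\]
For each $b\in B$ we have $\sum_{\omega\colon\omega_\ell=b}g(\omega)\leq1$. Indeed, this is the probability that the sub-Markov chain defined by $g$, run backwards from $b$, hits $B$ again. For each $\omega$, the number $\psi_N(\omega)$ decreases to $0$ as $N\to\infty$.

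Suppose that $B$ can be chosen so that
\begin{equation}\label{dom}
\sum_\omega g(\omega)e^{\psi_N(\omega)}<\infty\quad\text{for some }N.
\end{equation}
Let $\varepsilon>0$. By dominated convergence, for large $N$ we have
\[\sum_{\omega\colon\omega_\ell=b}g(\omega)e^{\psi_N(\omega)}\leq1+\varepsilon\quad\text{for all }b\in B.\]
A loop of length $n$ at $b\in B$ is a concatenation of at most $n$ excursions. So $Z_n(\phi+\psi_N,[b])\leq n(1+\varepsilon)^n$, and \eqref{gur} gives $0\leq P(\phi+\psi_N)\leq\log(1+\varepsilon)$. It remains to verify \eqref{dom}.

In case (a) take $B=\{a\}$. Then $\psi_N(\omega)\leq2t$.

In case (b), Lemma~\ref{dual} with $\nu=0$ provides $f\in\mathcal F$ with $P(\phi+f)<-s$. Choose $t$ and $L$ with $f\geq-t1_{K_L}$. Then $P':=P(\phi-t1_{K_L})<-s$. Take $B=\{1,\ldots,L\}$. Close each excursion from $b$ to $b'$ into a loop by a fixed path from $b'$ to $b$. These loops visit $B$ a bounded number of times. By Lemma~\ref{up} for the Markov potential $\phi-t1_{K_L}$, the sum of $g(\omega)$ over the excursions with a given $\ell$ is at most $Ce^{\ell P'}$, with $C$ independent of $\ell$. Since $\psi_N(\omega)\leq s\ell$, this proves \eqref{dom}.
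\end{proof}

\begin{prop}\label{mass}
Let $\phi$ be regular with $P(\phi)<\infty$.
\begin{itemize}
\item[(a)] $\Psi_\phi=-\infty$ on $\Q\setminus\M_{\leq1}(X,\sigma)$.
\item[(b)] For $\mu\in\M(X,\sigma)$ and $0<\lambda<1$,
\[\Psi_\phi(\lambda\mu)=\lambda\Psi_\phi(\mu)+(1-\lambda)P_\infty(\phi).\]
\end{itemize}
\end{prop}
\begin{proof}
(a) Since $\phi$ differs from a Markov potential by a bounded function, we may assume that it is Markov. If $\Psi_\phi(\nu)>-\infty$, there are $\mu_j\in\M_c$ and $C$ with $\mu_j\to\nu$ and $F_\phi(\mu_j)\geq-C$. For all $t>0$,
\[t\int\chi_{a,N}\dd\mu_j\leq P(\phi+t\chi_{a,N})+C.\]
By Lemma~\ref{exc}(a), $\sup_j\int\chi_{a,N}\dd\mu_j\to0$ as $N\to\infty$. By invariance, these integrals bound $\sum_{b>N}\mu_j[wb]$ when $a$ is the last symbol of $w$. They bound $\sum_{b>N}\mu_j[bw]$ when $a$ is the first symbol of $w$. Passing to the limit gives
\[\nu[w]=\sum_b\nu[wb]=\sum_b\nu[bw]\quad(w\in W),\qquad\sum_a\nu[a]\leq1.\]
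By Kolmogorov's extension theorem, $\nu\in\M_{\leq1}(X,\sigma)$.

(b) Concavity gives the inequality $\geq$. For the reverse inequality we first show that
\begin{equation}\label{crude}
\Psi_\phi(\lambda\mu)\leq\lambda P(\phi)+(1-\lambda)P_\infty(\phi).
\end{equation}
Suppose that $\phi$ is Markov. We may assume $P_\infty(\phi)<P(\phi)$. Let $0<s<P(\phi)-P_\infty(\phi)$. Lemma~\ref{dual} with $f=-s1_{K_N}$ gives
\[\Psi_\phi(\lambda\mu)\leq P(\phi+s1_{X\setminus K_N})-s+s\lambda\mu(K_N).\]
By Lemma~\ref{exc}(b), the right side tends to $P(\phi)-(1-\lambda)s$. Letting $s$ increase to $P(\phi)-P_\infty(\phi)$ proves \eqref{crude}.

Suppose next that $\phi$ is regular of range $k+1$. It suffices to check that the $k$-block recoding does not change $\Psi_\phi$ on $\M_{\leq1}(X,\sigma)$. The cylinders of the recoded shift are the cylinders of $X$ of length at least $k$. Let $\mu_j\in\M_c$ converge on these cylinders to $\nu\in\M_{\leq1}(X,\sigma)$, with $F_\phi(\mu_j)$ bounded below. By (a), every limit point of $\{\mu_j\}$ in $\Q$ is a measure, and so it equals $\nu$. Hence $\mu_j\to\nu$ in $\Q$, and the two envelopes agree. Uniform approximation now gives \eqref{crude} for every regular $\phi$.

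Finally, apply \eqref{crude} to $\phi+f$ with $f\in\mathcal F$. By \eqref{shift},
\[\Psi_\phi(\lambda\mu)\leq\lambda\bigl(P(\phi+f)-\mu(f)\bigr)+(1-\lambda)P_\infty(\phi).\]
Take the infimum over $f$ and use Lemma~\ref{dual}.
\end{proof}

\subsection{Relative entropy}\label{relent}
Fix $\mu\in\M(X,\sigma)$. We will use the following fact: if $\varphi_1-\varphi_2=v-v\circ\sigma$ with $v$ measurable and finite, then
\begin{equation}\label{cob}
\int\varphi_1\dd\mu=\int\varphi_2\dd\mu\quad\text{whenever both are defined in }[-\infty,\infty].
\end{equation}
Indeed, $S_n\varphi_i/n$ converges almost everywhere to the conditional expectation of $\varphi_i$ on the invariant sets, while $(v-v\circ\sigma^n)/n\to0$ in measure.

For $m\geq2$ define a kernel by $g_m(x)=\mu[x_1\cdots x_m]/\mu[x_2\cdots x_m]$, with $0/0=0$. For a positive kernel $g$ of range $m$, put
\[H_m(\mu|g)=\int\log\frac{g_m}{g}\dd\mu.\]
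We have $\int(g/g_m)\dd\mu\leq1$. So the integrand has integrable negative part, and $H_m(\mu|g)\in[0,\infty]$ by Jensen's inequality. The limit in the next proposition is a form of the process-level entropy of \cite{DV}.

\begin{prop}\label{entropy}
Let $g$ be a positive kernel.
\begin{itemize}
\item[(a)] $H(\mu|g)=\lim_{m\to\infty}H_m(\mu|g)$ exists and equals $-\Psi_{\log g}(\mu)$.
\item[(b)] If $h(\mu)<\infty$ or $\int\log g\dd\mu>-\infty$, then $h(\mu)<\infty$ and
\[H(\mu|g)=-h(\mu)-\int\log g\dd\mu.\]
\end{itemize}
\end{prop}
\begin{proof}
We first claim that
\begin{equation}\label{test}
-\Psi_{\log g}(\mu)\geq\int\log\frac{g'}{g}\dd\mu
\end{equation}
for every kernel $g'$ for which the integrand has integrable negative part. Replacing $g'$ by $(1-\varepsilon)g'+\varepsilon g$ and letting $\varepsilon\to0$, we may assume that $f=\log(g'/g)$ is bounded below, say by $-c$. Let $f$ have range $k$, and put $f_N=(f+c)1_{\{x_1,\ldots,x_k\leq N\}}\in\mathcal F$. By Lemma~\ref{kernel}(a),
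\[P(\log g+f_N)\leq P(\log g')+c\leq c.\]
Lemma~\ref{dual} gives $-\Psi_{\log g}(\mu)\geq\int f_N\dd\mu-c$, and \eqref{test} follows by monotone convergence.

(a) Taking $g'=g_m$ in \eqref{test} gives $-\Psi_{\log g}(\mu)\geq H_m(\mu|g)$. Conversely, let $f\in\mathcal F$. Lemma~\ref{kernel}(b) provides a kernel $g'$ with
\[\log g'=\log g+f-P(\log g+f)+v-v\circ\sigma.\]
For large $m$, \eqref{cob} gives
\[0\leq H_m(\mu|g')=H_m(\mu|g)-\mu(f)+P(\log g+f).\]
Letting $m\to\infty$ and using Lemma~\ref{dual}, we obtain $-\Psi_{\log g}(\mu)\leq\liminf_mH_m(\mu|g)$.

(b) Let $\alpha$ be the partition into the cylinders $[p]$, and let
\[\alpha_N=\{[1],\ldots,[N],X\setminus K_N\}.\]
Then $h(\mu)=\sup_Nh(\mu,\alpha_N)$.

Suppose that $h(\mu)<\infty$. Let $\gamma(x)$ be the conditional measure of the $\alpha_N$-atom of $x$ given its $\bigvee_{i=1}^m\sigma^{-i}\alpha_N$-atom, again with $0/0=0$. The function equal to $\gamma$ on $K_N$ and to $\gamma g$ elsewhere is a kernel. By \eqref{test} and (a),
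\[H(\mu|g)\geq\int\log\gamma\dd\mu-\int_{K_N}\log g\dd\mu.\]
As $m\to\infty$, the first integral tends to $-h(\mu,\alpha_N)\geq-h(\mu)$. Letting $N\to\infty$ gives $H(\mu|g)\geq-h(\mu)-\int\log g\dd\mu$. This settles the case $\int\log g\dd\mu=-\infty$.

Suppose now that $\int\log g\dd\mu>-\infty$. For large $m$ we have $H_m(\mu|g)=-\eta_m-\int\log g\dd\mu$, where
\[\eta_m=H_\mu\Bigl(\alpha\,\Big|\bigvee_{i=1}^{m-1}\sigma^{-i}\alpha\Bigr).\]
In particular $\eta_m<\infty$. It remains to show that $h(\mu)\leq\eta_m$. Put
\[\xi=\bigvee_{i=0}^{n-1}\sigma^{-i}\alpha_N,\qquad\zeta=\bigvee_{i=n}^{n+m-2}\sigma^{-i}\alpha,\qquad\zeta'=\bigvee_{i=n}^{n+m-2}\sigma^{-i}\alpha_L.\]
The chain rule gives $H_\mu(\xi|\zeta)\leq n\eta_m$. Outside a set of measure at most $m\mu(X\setminus K_L)$, the atoms of $\zeta'$ are atoms of $\zeta$. Therefore
\[\begin{split}H_\mu(\xi)&\leq H_\mu(\xi|\zeta')+m\log(L+1)\\
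&\leq n\eta_m+nm\mu(X\setminus K_L)\log(N+1)+m\log(L+1).\end{split}\]
Divide by $n$, and let $n$, $L$ and $N$ tend to infinity in this order.
\end{proof}

\section{Proofs of the main results}
We prove Theorem~B first, because it is used in the proof of Theorem~A. Section~\ref{red} reduces Theorem~A to Markov potentials of finite pressure, and Section~\ref{pfA} completes its proof. The remaining subsections treat Theorems~C and D and the corollaries.

\subsection{Proof of Theorem~B}
The first assertion holds because $\M(X,\sigma)$ is closed in $\M(X)$ and contains $\M_c$. By Section~\ref{conv} and Lemma~\ref{kernel}(b) we can write
\[\phi=\log g+\psi+v\circ\sigma-v,\]
where $g$ is a positive kernel, $\psi$ is bounded and continuous, and $v$ has finite range. By \eqref{shift} and Proposition~\ref{entropy}(a),
\begin{equation}\label{explicit}
I_\phi(\mu)=P(\phi)+H(\mu|g)-\int\psi\dd\mu\quad\text{for all }\mu\in\M(X,\sigma).
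\end{equation}
If $\int\phi\dd\mu$ is defined, then it equals $\int\log g\dd\mu+\int\psi\dd\mu$ by \eqref{cob}. Proposition~\ref{entropy}(b) completes the proof.\qed

\subsection{Reductions for Theorem~A}\label{red}
Conditions (a) and (b) are invariant under recoding, and so is (c). Given $u$ on $\N$, use $u'(w)=(u(w_1)+\cdots+u(w_k))/k$ on words of length $k$; it has the same sums along periodic orbits. Given $u'$, use $u(p)=\min\{u'(w)\colon w_1=p\}$. We may therefore assume that $Y$ is a union of cylinders of length one, and that $\phi=\phi_0+\psi$ with $\phi_0$ Markov and $\psi$ bounded and continuous.

Adding $\psi$ does not affect (b), (c) or the finiteness of $Z_n$. It does not affect (a) either, by the following form of Varadhan's lemma. Suppose that $\{\tilde\mu_n\}$ satisfies the LDP with rate function $J$, and let $G$ be bounded and continuous on $\M(X)$. Then, for closed $\mathcal C$ and open $\G$,
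\[\begin{split}\limsup_{n\to\infty}\frac1n\log\int_{\mathcal C}e^{nG}\dd\tilde\mu_n&\leq\sup_{\mathcal C}(G-J),\\
\liminf_{n\to\infty}\frac1n\log\int_{\G}e^{nG}\dd\tilde\mu_n&\geq\sup_{\G}(G-J).\end{split}\]
To see this, write $\mathcal C$ (or $\G$) as a finite union of closed (or open) sets on which $G$ varies by at most $\varepsilon$. Goodness of $J$ is not needed.

With $G(\nu)=\pm\int\psi\dd\nu$, these bounds show that (a) holds for $\phi$ if and only if it holds for $\phi_0$. Together with \eqref{shift}, they also carry the last assertion of Theorem~A from $\phi_0$ to $\phi$. From now on we assume that $\phi$ is Markov.

\begin{lemma}\label{inf}
If $P(\phi)=\infty$, then neither {\rm(a)} nor {\rm(b)} holds.
\end{lemma}
\begin{proof}
The open sets $\G_{b,\varepsilon}=\{\nu\colon\nu[b]>\varepsilon\}$ cover $\M(X)$. We show that $(1/n)\log\tilde\mu_n(\G_{b,\varepsilon})\to-\infty$ for each of them. Under (a), the rate function would then be identically $\infty$, contradicting the upper bound for the whole space. Under (b), we would have $\tilde\mu_n(\mathcal K)\to0$ for every compact $\mathcal K$, which is also impossible.

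Put $z_0=1$ and $z_m=Z_m(\phi,[b])$. Since $\phi$ is Markov, $z_{m+m'}\geq z_mz_{m'}$. Fix a loop through $b$ that starts in $Y$. Let $r$ be its length and $c>0$ its weight. Then $Z_n(\phi,Y)\geq cz_{n-r}$. So $z_m$ is finite for large $m$, and hence for all $m$. By \eqref{gur}, $(1/m)\log z_m\to\infty$ along $d\N$. Put $C=\max_{0\leq m\leq2/\varepsilon}z_m$.

Consider the points of $E_n\cap[b]$ that visit $[b]$ at a prescribed set of more than $\varepsilon n$ times in one period. At most $\varepsilon n/2$ of the gaps between visits exceed $2/\varepsilon$. So the remaining gaps have total length $\ell\geq\varepsilon n/2$, and $\ell\in d\N$. The total weight of these points is at most $C^nz_{n-\ell}$. On the other hand, $Z_n(\phi,Y)\geq cz_{n-\ell}z_{\ell-r}$ for large $n$. There are at most $2^n$ sets of times, and each point of $E_n$ visiting $[b]$ is one of the $n$ shifts of a point of $E_n\cap[b]$. Hence
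\[\tilde\mu_n(\G_{b,\varepsilon})\leq\frac{n(2C)^n}{c\,\inf\{z_{\ell-r}\colon\ell\in d\N,\ \ell\geq\varepsilon n/2\}},\]
which decays faster than any exponential.
\end{proof}

\subsection{Proof of Theorem~A}\label{pfA}
We prove (c)$\Rightarrow$(b)$\Rightarrow$(a)$\Rightarrow$(c).

\medskip\noindent{\it Step 1: {\rm(c)} implies {\rm(b)}.}
The set $\mathcal K_L=\{\nu\in\M(X,\sigma)\colon\int u\dd\nu\leq L\}$ is closed. For $\nu\in\mathcal K_L$ and every $i$, invariance gives
\[\nu\{x_i>N\}\leq L\big/\inf_{p>N}u(p).\]
So if $N_i$ grows fast enough, the compact set $\{x\colon x_i\leq N_i\text{ for all }i\}$ has measure close to $1$, uniformly on $\mathcal K_L$. By Prohorov's theorem, $\mathcal K_L$ is compact. Chebyshev's inequality gives
\[\tilde\mu_n(\M(X)\setminus\mathcal K_L)\leq e^{-nL}Z_n(\phi+u,Y)/Z_n(\phi,Y).\]
By (c) and Lemma~\ref{low}, the ratio on the right grows at most exponentially. This proves (b). This step uses only the continuity of $\phi$.

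\medskip\noindent{\it Step 2: identification of the rate, and {\rm(b)} implies {\rm(a)}.}
Assume (a) or (b). Then $P(\phi)<\infty$ by Lemma~\ref{inf}. Let $\mu\in\M(X)$ and $c>\Psi_\phi(\mu)$, and choose $b$ with $\mu[b]>0$. If $\G\subset\{\nu\colon\nu[b]>0\}$, then $Z_n(\phi,Y;\G)\leq nZ_n(\phi,[b];\G)$. Lemmas~\ref{low} and \ref{locup} therefore show that every sufficiently small open $\G\ni\mu$ satisfies
\begin{equation}\label{locY}
\Psi_\phi(\mu)\leq\liminf_{n\to\infty}\frac1n\log Z_n(\phi,Y;\G)\leq\limsup_{n\to\infty}\frac1n\log Z_n(\phi,Y;\G)\leq c.
\end{equation}

Put $\bar P=\limsup(1/n)\log Z_n(\phi,Y)$. We claim that $\bar P\leq P(\phi)$. Under (b), some compact set carries half of $\tilde\mu_n$ for all large $n$, and we cover it by finitely many sets as in \eqref{locY}. Under (a), with rate function $J$, the lower bound and \eqref{locY} give $-J(\mu)\leq P(\phi)-\bar P$ for every $\mu$. Since $\inf J=0$, the claim holds in this case too. Together with Lemma~\ref{low} it gives
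\begin{equation}\label{ZtoP}
\lim_{n\to\infty}\frac1n\log Z_n(\phi,Y)=P(\phi).
\end{equation}

By \eqref{locY} and \eqref{ZtoP}, the weak LDP holds with rate function $I_\phi$ \cite[Theorem~4.1.11]{DZ}. Under (b) it is a full LDP and $I_\phi$ is good \cite[Lemma~1.2.18]{DZ}. Under (a) we have $J=I_\phi$, since the rate function of an LDP is determined by the local decay rates \cite[Theorem~4.1.18]{DZ}.

\medskip\noindent{\it Step 3: {\rm(a)} implies $P_\infty(\phi)=-\infty$.}
Suppose that (a) holds and $P_\infty(\phi)>-\infty$. The alphabet is infinite, so there are two distinct first return loops at the symbol $1$. Hence there is $\mu\in\M_c$ with $h:=h(\mu)>0$. Put $\nu=\mu/2$. By Proposition~\ref{mass}(b) and Theorem~B,
\[c:=\Psi_\phi(\nu)=\frac12\Bigl(h+\int\phi\dd\mu+P_\infty(\phi)\Bigr)\in\mathbb R.\]
Entropy is non-negative, so $F_{2\phi}\leq2F_\phi$. Thus $P(2\phi)<\infty$ and $P_\infty(2\phi)\leq2P_\infty(\phi)$. The same formula for $2\phi$ gives $\Psi_{2\phi}(\nu)\leq2c-h/2$. Hence $\nu$ has an open neighborhood $\G_0$ in $\Q$ such that $\int\phi\dd\mu'\leq c-h/6$ for all $\mu'\in\G_0\cap\M_c$. Periodic measures have zero entropy, so Theorem~B gives
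\begin{equation}\label{gap}
I_\phi(V_n(x))\geq P(\phi)-c+h/6\quad\text{if }x\in E_n\text{ and }V_n(x)\in\G_0.
\end{equation}

Let $\G_0\supset\G_1\supset\cdots$ be a base of open neighborhoods of $\nu$ in $\Q$. By Lemma~\ref{low} there are $n_1<n_2<\cdots$ and finite sets $B_j\subset E_{n_j}\cap Y$ such that
\[V_{n_j}(B_j)\subset\G_j\quad\text{and}\quad\sum_{x\in B_j}e^{S_{n_j}\phi(x)}\geq e^{n_j(c-1/j)}.\]
The only possible accumulation point in $\Q$ of the set $\mathcal C=\bigcup_jV_{n_j}(B_j)$ is $\nu$, which has mass $1/2$. So $\mathcal C$ is closed in $\M(X)$. By \eqref{ZtoP} and \eqref{gap},
\[\limsup_{n\to\infty}\frac1n\log\tilde\mu_n(\mathcal C)\geq c-P(\phi)>-\inf_{\mathcal C}I_\phi.\]
This contradicts (a), because the rate function is $I_\phi$ by Step~2.

\medskip\noindent{\it Step 4: {\rm(a)} implies {\rm(c)}.}
By Step~3 and Proposition~\ref{mass}, $I_\phi=\infty$ on $\Q\setminus\M(X)$. So the level sets of $I_\phi$ are compact subsets of $\M(X)$. Fix $n_0$ such that $0<Z_n(\phi,Y)<\infty$ for $n\geq n_0$, and let $s>0$. The closed sets
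\[\mathcal C_N=\{\nu\in\M(X)\colon\nu(X\setminus K_N)\geq1/s\}\]
decrease to the empty set. So one of them misses $\{I_\phi\leq s+1\}$, and for this $N$ we have $\tilde\mu_n(\mathcal C_N)\leq e^{-sn}$ for all large $n$. Splitting the sum according to whether $V_n(x)\in\mathcal C_N$, we get
\begin{equation}\label{unif}
Z_n(\phi+s1_{X\setminus K_N},Y)\leq2e^nZ_n(\phi,Y)
\end{equation}
for all large $n$. For each fixed $n\geq n_0$, the left side decreases to $Z_n(\phi,Y)$ as $N\to\infty$. After increasing $N$, we may therefore assume \eqref{unif} for all $n\geq n_0$.

Choose such integers $N_1<N_2<\cdots$ for $s=2,2^2,\ldots$, and put $u(p)=\#\{j\colon N_j<p\}$. Then $u(p)\to\infty$. By convexity of the exponential, for $n\geq n_0$,
\[Z_n(\phi+u,Y)\leq\sum_{j\geq1}2^{-j}Z_n(\phi+2^j1_{X\setminus K_{N_j}},Y)\leq2e^nZ_n(\phi,Y).\]
By \eqref{ZtoP}, condition (c) holds. The last assertion of Theorem~A was proved in Step~2.\qed

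\subsection{Proof of Theorem~C}
Lemma~\ref{up} shows that $Z_n(\phi,Y)<\infty$. Lemmas~\ref{low} and \ref{locup} and \eqref{gur} give the weak LDP on $\Q$ with rate function $I_\phi$. Since $\Q$ is compact, this is a full LDP and $I_\phi$ is good.

The measures $\tilde\mu_n$ are carried by $\M_{\leq1}(X,\sigma)$, and $I_\phi=\infty$ outside this set by Proposition~\ref{mass}(a). Open and closed subsets of a subspace are traces of open and closed subsets of $\Q$. So the LDP restricts to $\M_{\leq1}(X,\sigma)$, with the same compact level sets. Formula \eqref{affine} is Proposition~\ref{mass}(b).

If $P_\infty(\phi)=-\infty$, the same argument restricts the LDP to $\M(X)$. Conversely, suppose that the LDP holds on $\M(X)$. By Theorem~A(c) and Lemma~\ref{low}, $P(\phi+u)<\infty$ for some $u\geq0$ tending to infinity. If $\mu_j\in\M_c$ and $\mu_j\to0$ in $\Q$, then
\[F_\phi(\mu_j)\leq P(\phi+u)-\int u\dd\mu_j\to-\infty.\]
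Hence $P_\infty(\phi)=-\infty$.\qed

\subsection{Proof of Theorem~D}
Put $n_j=2^{4^j}$. Let $c_1=c_2=0$, and $c_j=\sqrt{n_j}$ for $j\geq3$. The numbers $q(j)=e^{-c_j}$ satisfy $\sum_jq(j)\leq3$. We say that a point $x\in[j]$ has
\begin{itemize}
\item type I if $x_i>j$ for some $2\leq i\leq n_{j+1}+1$;
\item type II if it is not of type I and $x_{i+n_j}=x_i$ for $1\leq i\leq99n_j$;
\item type III otherwise.
\end{itemize}
For $x\in[j]$, put $\phi(x)=-c_j-100n_j$ if $x$ has type III, and $\phi(x)=-c_j$ otherwise. On each $[j]$ the function $\phi$ is bounded and depends on finitely many coordinates, so it is continuous. Since $\sup_{[j]}e^\phi\leq q(j)$, condition (c) holds, as in the proof of Corollary~\ref{cor1}(a) below. Step~1 of Section~\ref{pfA} then gives exponential tightness. Write $Z_n=Z_n(\phi,X)$. We show that
\begin{equation}\label{osc}
\liminf_{n\to\infty}\frac1n\log Z_n\leq\frac1{10}\quad\text{and}\quad\limsup_{n\to\infty}\frac1n\log Z_n\geq\frac12.
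\end{equation}

First let $n=n_k$ with $k\geq3$. Consider the points $x\in E_n$ such that $x_i\in\{1,2\}$ when $n_2\nmid i$, and $x_i=\max\{j\leq k\colon n_j\mid i\}$ when $n_2\mid i$. A shift of such a point has type I if it begins with a symbol less than $k$, and type II if it begins with $k$. There are $2^{n(1-1/n_2)}$ such points, and each satisfies $S_n\phi(x)\geq-n\sum_{j\geq3}n_j^{-1/2}$. Hence $Z_n\geq e^{n/2}$.

Now let $n=n_k^{3/2}$, so that $c_{k+1}=n^{4/3}$. The points of $E_n$ that contain a symbol larger than $k$ contribute at most $n3^n\sum_{j>k}q(j)$ to $Z_n$. This tends to $0$ as $k\to\infty$.

Let $x\in E_n$ have all its symbols at most $k$. By the type of a position $i$ we mean the type of $\sigma^{i-1}x$. Start at a position $i$. As long as the current position has type I, jump to the first later position with a larger symbol. We stop at a position $i+r$ of type II or III. If its symbol is $j$, then $r\leq n_2+\cdots+n_j\leq2n_j$. Define the {\it block} starting at $i$ to be $x_i\cdots x_{i+r+100n_j-1}$ in the case of type II, and $x_i\cdots x_{i+r}$ in the case of type III. Label it by $j$, $r$ and the type. Its {\it weight} is the product of $q$ over its symbols, multiplied by $e^{-100n_j}$ in the case of type III.

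A block of type II is determined by its label and its first $r+n_j\leq3n_j$ symbols. So the sum of $\text{weight}\cdot e^{-\text{length}/10}$ over all labelled blocks is at most
\[\sum_{j\geq1}(2n_j+1)\bigl(3^{3n_j}e^{-10n_j}+3^{2n_j+1}e^{-100n_j}\bigr)<\frac12.\]
The word $x_1\cdots x_n$ is a concatenation of blocks followed by a word of length less than $102n_k$. Moreover, $e^{S_n\phi(x)}$ is at most the product of the weights of these blocks and of $q$ over the remaining symbols. So these points contribute at most $2e^{n/10}3^{102n_k}$ to $Z_n$. Since $n_k=o(n)$, this completes the proof of \eqref{osc}.

Suppose that the LDP holds with rate function $J$. Let $\delta$ be the point mass at $111\cdots$. This point has type II, so $\phi$ vanishes there and $\tilde\mu_n\{\delta\}\geq1/Z_n$. The upper bound for the closed set $\{\delta\}$ and \eqref{osc} give $J(\delta)\leq1/10$. On the other hand, let $\G=\{\nu\colon\nu[1]>1-\varepsilon\}$. If $\varepsilon$ is small, then for large $n$,
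\[Z_n(\phi,X;\G)\leq\sum_{\ell\leq\varepsilon n}\binom n\ell2^\ell\leq e^{n/10}.\]
The lower bound for $\G$ and \eqref{osc} give $J(\delta)\geq1/2-1/10$. This is a contradiction.\qed

\subsection{Proofs of the corollaries}
\begin{proof}[Proof of Corollary~\ref{cor1}]
(a) Choose $u\geq0$ tending to infinity so slowly that $C=\sum_pe^{u(p)}\sup_{[p]}e^\phi$ is finite. Then $Z_n(\phi+u,Y)\leq C^n$, and Theorem~A applies. If $\mu$ is the only zero of the good rate function $I_\phi$, then $I_\phi$ has a positive infimum outside any neighborhood of $\mu$. The upper bound then gives $\tilde\mu_n\to\delta_\mu$.

(b) Let $u\geq0$ tend to infinity. A shortest loop at $1$ passing through $b$ visits each symbol at most twice. Hence the average of $u$ over this loop tends to infinity with $b$, and $P(\phi+u)=\infty$. By Lemma~\ref{low}, condition (c) of Theorem~A fails.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor2}]
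The Markov partition of $T$ gives a continuous bijection $\pi\colon\N^\N\to[0,1)$ with $T\circ\pi=\pi\circ\sigma$. The potential $\phi=-\log|T'\circ\pi|\leq0$ is acceptable, and $\sup_{[p]}e^\phi$ is comparable to $p^{-2}$ \cite[Section~1.2]{Tak23}. So Corollary~\ref{cor1}(a) applies to $\beta\phi$ for every $\beta>1/2$.

Suppose that $I_{\beta\phi}(\mu)=0$, and take $\mu_j\in\M_c$ with $\mu_j\to\mu$ and $F_{\beta\phi}(\mu_j)\to P(\beta\phi)$. For $1/2<\beta'<\beta$ we have
\[(\beta-\beta')\int\phi\dd\mu_j\geq F_{\beta\phi}(\mu_j)-P(\beta'\phi).\]
So these integrals are bounded below. Since $\phi$ is continuous and non-positive, $\int\phi\dd\mu>-\infty$. By Theorem~B, $\mu$ is an equilibrium state for $\beta\phi$, and hence $\mu\circ\pi^{-1}=\mu_\beta$. The assertions follow by applying the contraction principle \cite[Theorem~4.2.1]{DZ} to the continuous map $\mu\mapsto\mu\circ\pi^{-1}$.
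\end{proof}

\subsection{Some generalizations}
If $\phi$ is uniformly continuous with finite pressure but $\var_2\phi=\infty$, then some block recoding makes it regular. Theorem~C then applies in the cylinder topology of the recoded shift. The results above concern periodic points. We have not treated the distribution of $V_n$ under a reference measure, or over iterated preimages, where the last symbol of an orbit segment is not tied to the first.

\begin{thebibliography}{99}

\bibitem{BJV91} J. R. Baxter, N. C. Jain and S. R. S. Varadhan, Some familiar examples for which the large deviation principle does not hold, Comm. Pure Appl. Math. 44 (1991), 911--923.

\bibitem{BD96} W. Bryc and A. Dembo, Large deviations and strong mixing, Ann. Inst. H. Poincar\'e Probab. Statist. 32 (1996), 549--569.

\bibitem{Dau25} L. Daures, Large deviations for possibly reducible Markov chains on discrete state spaces, arXiv:2507.11166.

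\bibitem{DZ} A. Dembo and O. Zeitouni, Large Deviations Techniques and Applications, 2nd ed., Springer, 1998.

\bibitem{DV} M. D. Donsker and S. R. S. Varadhan, Asymptotic evaluation of certain Markov process expectations for large time III, IV, Comm. Pure Appl. Math. 29 (1976), 389--461; 36 (1983), 183--212.

\bibitem{Iom10} G. Iommi, Multifractal analysis of the Lyapunov exponent for the backward continued fraction map, Ergodic Theory Dynam. Systems 30 (2010), 211--232.

\bibitem{IJV26} G. Iommi, T. Jordan and A. Velozo, Pressure at infinity and large deviations, arXiv:2609.16220.

\bibitem{IRV26} G. Iommi, F. Riquelme and A. Velozo, Equidistribution and thermodynamics at infinity, arXiv:2608.19457.

\bibitem{ITV22} G. Iommi, M. Todd and A. Velozo, Escape of entropy for countable Markov shifts, Adv. Math. 405 (2022), 108507.

\bibitem{IV21} G. Iommi and A. Velozo, The space of invariant measures for countable Markov shifts, J. Anal. Math. 143 (2021), 461--501.

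\bibitem{Kif90} Y. Kifer, Large deviations in dynamical systems and stochastic processes, Trans. Amer. Math. Soc. 321 (1990), 505--524.

\bibitem{Kif94} Y. Kifer, Large deviations, averaging and periodic orbits of dynamical systems, Comm. Math. Phys. 162 (1994), 33--46.

\bibitem{RS22} R. R\"uhr and O. Sarig, Effective intrinsic ergodicity for countable state Markov shifts, Israel J. Math. 251 (2022), 679--735.

\bibitem{Sar99} O. Sarig, Thermodynamic formalism for countable Markov shifts, Ergodic Theory Dynam. Systems 19 (1999), 1565--1593.

\bibitem{Tak19} H. Takahasi, Large deviation principles for countable Markov shifts, Trans. Amer. Math. Soc. 372 (2019), 7831--7855.

\bibitem{Tak23} H. Takahasi, Level-2 large deviation principle for countable Markov shifts without Gibbs states, arXiv:2301.02841.

\bibitem{Vel24} A. Velozo, Pressure at infinity on countable Markov shifts, arXiv:2410.16552.

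\bibitem{VJ67} D. Vere-Jones, Ergodic properties of nonnegative matrices I, Pacific J. Math. 22 (1967), 361--386.

\bibitem{Wu01} L. Wu, Large and moderate deviations and exponential convergence for stochastic damping Hamiltonian systems, Stochastic Process. Appl. 91 (2001), 205--238.

\end{thebibliography}

\end{document}
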